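\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rs}{\rho^{*}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\title{Two Markets Suffice: Identification of Random Utility\\ with Endogenous Menus}
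\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When menus are assigned according to preferences, observed choice probabilities differ from those an experiment would produce. Wang (2026) recovers the latter under a common, outcome-based assignment rule, using at least as many markets as there are alternatives on the menu. I show that, under the same assumptions, two markets suffice for every rule and almost every pair of populations, whatever the number and size of the menus. The analyst need not know which preference types are present. Two is the minimum, since one market almost never suffices when every alternative is sometimes chosen. I also characterize the sharp identified set for every dataset, and show that two unknown rules applied to one population generically identify it. The exceptional cases cannot be eliminated, and recognizing them is computationally hard. Nor can the outcome-based restriction be dropped: with six or more alternatives, a common rule alone never narrows the single-market bounds.

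Keywords: random utility model, endogenous menu assignment, point identification, coarsening at random.
\end{abstract}

\section{Introduction}\label{sec:intro}

Platforms and retailers show different menus to different kinds of customers. In this paper, I determine how many markets an analyst must observe in order to undo this selection. The answer is two, and it does not depend on the size of the choice problem.

The setting is the random utility model (RUM) with endogenous menus of Wang (2026). The target is the counterfactual choice probability $\rs(a\mid A)$, the fraction of all decision makers (DMs) whose favorite element of $A$ is $a$. Wang derives sharp bounds on $\rs$ when assignment is unrestricted. He then assumes that one assignment rule operates in all markets, and that a DM's chance of seeing a menu depends only on what she would choose from it. His Theorem~4 identifies the rule and $\rs$ on a menu $A$ when a matrix with one row per market has rank $|A|$. A menu of fifty products therefore calls for fifty markets with linearly independent demand. The following example suggests that far less is needed.

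\begin{example}\label{ex:main}
A platform shows either $\{a,b\}$ or $\{a,b,c\}$. The table gives the joint frequencies of menus and choices, in percent, in the second and third markets of Wang's (2026) worked example.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Menu & \multicolumn{2}{c}{$\{a,b\}$} & \multicolumn{3}{c}{$\{a,b,c\}$}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-6}
Choice & $a$ & $b$ & $a$ & $b$ & $c$\\
\midrule
Market 2 & 6 & 36 & 27 & 4 & 27\\
Market 3 & 3 & 63 & 18 & 7 & 9\\
\bottomrule
\end{tabular}
\end{center}
With two markets and three alternatives, the rank condition fails. Yet Market~2 alone allows only two rules, as Appendix~\ref{app:worked} verifies. Either all DMs who rank $c$ first prefer $a$ to $b$, or all of them prefer $b$ to $a$. A DM who prefers $a$ to $b$ sees the large menu with probability $54/60$ in the first case and $27/33$ in the second. The corresponding numbers in Market~3 are $27/30$ and $18/21$. Only the first case gives the same rule in both markets.
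\end{example}

My first contribution is to show that this reasoning works in general. Each DM is shown exactly one menu, so her assignment probabilities sum to one. This restriction links the menus and reduces the candidate rules to a finite list. Theorem~\ref{thm:set} uses the list to describe the sharp identified set for any number of markets. The main result, Theorem~\ref{thm:two}, shows that a second market eliminates every false candidate, unless its preference distribution lies on one of finitely many hyperplanes. The two markets may be arbitrarily similar. More generally, the markets may contain different types, provided no alternative is chosen from the menu in just one of them. Theorem~\ref{thm:ab} gives the parallel result for an A/B test, in which the population is held fixed and the rule varies.

My second contribution is to show that the main result is tight in three respects. First, the number of markets cannot be reduced: for almost every single-market dataset, no nontrivial counterfactual probability on an observed menu is identified (Theorem~\ref{thm:one}). Second, the exceptional cases cannot be removed. Identification can fail at rank $|A|-1$, and deciding whether two given markets identify the rule is coNP-hard (Theorem~\ref{thm:exceptions}). Third, the restriction on the rule cannot be dropped. With at least six alternatives, a common but otherwise arbitrary rule leaves the single-market bounds unchanged, however many markets are observed (Theorem~\ref{thm:common}).

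\section{Literature Review}

The closest work is Wang (2026), from which I take the framework, the estimand and both assumptions. He notes that assignment probabilities must sum to one across menus, and proposes this as a check on a rule that has already been recovered menu by menu. I use the same restriction for identification. Manski (2007) bounds counterfactual choice probabilities when observed menus are exogenous, and Tomlinson, Ugander, and Benson (2021) address endogenous menus with covariates and structured assignment mechanisms.

The main tool comes from the statistics of incomplete data. A choice reveals a set that contains the DM's preference. Outcome-based assignment is then an instance of \emph{coarsening at random} (Heitjan and Rubin, 1991), in the weak form that restricts only the types present in the population. Gill, van der Laan, and Robins (1997) show by likelihood maximization that, on a finite space, any observed distribution admits such a representation. Jaeger (2005a) distinguishes the weak and strong forms and analyzes how the weak form depends on the support. A related factorization appears in Csisz\'ar, K\"orner, Lov\'asz, Marton, and Simonyi (1990). Gr\"unwald and Halpern (2003), Jaeger (2005b), and Gill and Gr\"unwald (2008) study the adding-up equations. Parts (i) and (ii) of Lemma~\ref{lem:factor}, and hence the finiteness of the single-market list, are adaptations of this work, and I do not claim them as new. My contribution concerns what additional markets reveal when the support is unknown.

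A second related literature uses an instrument, or shadow variable, that shifts an outcome but is excluded from selection. D'Haultf{\oe}uille (2010) obtains identification under a completeness condition. Wang's rank condition is a finite version of it, with the market as the instrument. For categorical nonresponse models, Beppu and Morikawa (2024) show that completeness is also necessary, and Chen, Simchi-Levi, and Xiong (2026) study what can be learned without it. In the present setting a binary instrument suffices for an outcome with any number of values. The reason is that DMs who are not shown $A$ are observed on other menus, whose assignment is also restricted. Theorem~\ref{thm:common}(ii) shows that the rank condition reappears when those restrictions are removed.

Finally, even exogenous menus need not identify the distribution of preferences (Fishburn, 1998; Turansick, 2022). Corollary~\ref{cor:pref} shows that endogenous assignment can resolve this ambiguity.

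\section{Framework}\label{sec:frame}

There are $n\ge2$ alternatives, forming a set $X$. A \emph{type} $s$ is a strict linear order on $X$, and $\cL$ is the set of types. For $a\in A\subseteq X$, the \emph{top cone} $\cT(a,A)$ consists of the types whose best element of $A$ is $a$. The observed menus form a family $\cD$ of nonempty subsets of $X$, and $\cG=\{(A,a):A\in\cD,\ a\in A\}$ is the set of \emph{cells}. For $g=(A,a)$, write $\cT_g=\cT(a,A)$.

Type $s$ occupies the cells $\cG(s)=\{g:s\in\cT_g\}$, one for each menu. Let $v_s\in\{0,1\}^{\cG}$ be the indicator of this set, and let $\cG(\cR)=\bigcup_{s\in\cR}\cG(s)$ for $\cR\subseteq\cL$. I call $\cR$ a \emph{cover} of $\cE\subseteq\cG$ if $\cG(\cR)=\cE$. The distributions on a finite set $S$ are denoted by $\Delta(S)$, and those with support exactly $S$ by $\Delta^\circ(S)$. Products and ratios of vectors are coordinatewise, with $0/0=0$, and a dot denotes the inner product.

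Market $m\in\{1,\dots,M\}$ has a preference distribution $\nu_m$ with unknown support $\cS_m$. Let $\cS=\bigcup_m\cS_m$. The counterfactual choice probabilities are $\rs_m(a\mid A)=\nu_m(\cT(a,A))$. On the observed menus they form the vector $\rs_m=\sum_s\nu_m(s)v_s$. Type $s$ receives a menu drawn from $\pi_m(\cdot\mid s)\in\Delta(\cD)$ and chooses its best element. The data are the distributions $d_m\in\Delta(\cG)$ given by
\[
d_m(A,a)=\sum_{s\in\cT(a,A)}\pi_m(A\mid s)\,\nu_m(s).
\]
They determine the menu frequencies $\mu_m(A)=\sum_a d_m(A,a)$ and the observed choice probabilities $\rho_m(a\mid A)=d_m(A,a)/\mu_m(A)$. Fix positive weights $\lambda_m$ summing to one, and let $\bar d=\sum_m\lambda_md_m$. When these are the population shares, the population counterfactual is $\sum_m\lambda_m\rs_m$.

The two assumptions are those of Wang (2026).

\begin{assumption}[Common steering]\label{ass:common}
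There is a single rule $\pi$ with $\pi_m=\pi$ for all $m$.
\end{assumption}

\begin{assumption}[Outcome-based steering]\label{ass:outcome}
For each $(A,a)\in\cG(\cS)$, the probability $\pi(A\mid s)$ takes one positive value $\gamma(A,a)$ on $\cS\cap\cT(a,A)$.
\end{assumption}

On cells that no type in $\cS$ occupies, I set $\gamma=0$ by convention. Since each $\pi(\cdot\mid s)$ is a probability distribution, the admissible rules are
\begin{equation}\label{eq:rules}
\Gamma(\cS)=\big\{\gamma\in\mathbb{R}_+^{\cG}:\ \supp\gamma=\cG(\cS),\ \ \gamma\cdot v_s=1\text{ for all }s\in\cS\big\}.
\end{equation}
This set contains the \emph{exogenous} rules, which have $\gamma(A,a)=\kappa(A)$ on $\cG(\cS)$ for some $\kappa\in\Delta^\circ(\cD)$. It is open in an affine space whose directions form the orthogonal complement of $\{v_s:s\in\cS\}$ in $\mathbb{R}^{\cG(\cS)}$. Endogenous rules exist only if some types are absent, so uncertainty about the support is central to the problem.\footnote{Suppose $\cS=\cL$, and take distinct $a,b\in A\in\cD$. Consider an order that lists $X\setminus A$ first, followed by $a$ and $b$, and the order obtained by swapping $a$ and $b$. Subtracting their equations in \eqref{eq:rules} gives $\sum[\gamma(A',a)-\gamma(A',b)]=0$, where the sum is over $A'\in\cD$ with $\{a,b\}\subseteq A'\subseteq A$. Induction on $|A|$ yields $\gamma(A,a)=\gamma(A,b)$.}

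\begin{definition}[Models and identification]
A \emph{model} is a tuple $(\gamma,\nu_1,\dots,\nu_M)$ with $\gamma\in\Gamma(\cS)$, where $\cS=\bigcup_m\supp\nu_m$. It \emph{generates} the data
\begin{equation}\label{eq:factor}
d_m=\gamma\,\rs_m,\qquad m=1,\dots,M.
\end{equation}
The \emph{identified set} of a quantity consists of its values in all models, with any supports, that generate the data. The quantity is \emph{point identified} if this set is a singleton.
\end{definition}

Every model has $d_m\le\rs_m$ and $\supp d_m=\cG(\cS_m)$. Let $D_A$ be the $M\times|A|$ matrix with entries $d_m(A,a)$. By \eqref{eq:factor}, the vector $x=(1/\gamma(A,a))_{a\in A}$, when defined, solves
\begin{equation}\label{eq:linear}
D_Ax=\1_M.
\end{equation}
Theorem~4 of Wang (2026) deduces point identification on $A$ from $\rank D_A=|A|$.

Throughout, ``almost every'' refers to Lebesgue measure on the affine hull of the set in question. I use the standard fact that a real-analytic function on a connected open set either vanishes identically or has a null zero set. I also need two properties of top cones from the proof of Wang's Theorem~3.

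\begin{lemma}[Wang, 2026]\label{lem:cones}
Let $a\in A\subseteq X$ and $b\in B\subseteq X$.
\begin{enumerate}
\item[(i)] If $|A|\ge2$ and $\cT(b,B)\subseteq\cT(a,A)$, then $b=a$.
\item[(ii)] The cones $\cT(a,A)$ and $\cT(b,B)$ are disjoint if and only if $a\ne b$, $a\in B$ and $b\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), if $b\neq a$, an order with $b$ first and $a$ last violates the inclusion. For (ii), the three conditions would force a common element to rank each of $a,b$ above the other. If $a=b$, any order starting with $a$ is in both cones. Otherwise, an order starting with $a,b$ works when $a\notin B$, and one starting with $b,a$ works when $b\notin A$.
\end{proof}

\section{Identification}\label{sec:id}

I first list the rules that a single market allows, and then ask which of them survive a second market.

\subsection{The Data Leave Finitely Many Rules}

Let $\cR$ be a cover of a nonempty set $\cE$, and let $d\in\Delta^\circ(\cE)$. Define
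\[
\ell_d(p)=\sum_{g\in\cE}d(g)\log p(g),\qquad
p_\cR(d)=\operatorname*{arg\,max}_{p\in\operatorname{conv}\{v_s:\,s\in\cR\}}\ell_d(p),\qquad
\gamma_\cR(d)=\frac{d}{p_\cR(d)}.
\]
The feasible set is compact, its elements vanish outside $\cE$, and it contains a vector that is positive on $\cE$. The maximizer therefore exists and is positive on $\cE$. It is unique by strict concavity.

\begin{lemma}[Factorization]\label{lem:factor}
Let $\cR$, $\cE$ and $d$ be as above.
\begin{enumerate}
\item[(i)] Some one-market model with support contained in $\cR$ generates $d$ and has $\rs=p_\cR(d)$ and $\gamma=\gamma_\cR(d)$.
\item[(ii)] Every one-market model with support $\cR$ that generates $d$ has $\rs=p_\cR(d)$ and $\gamma=\gamma_\cR(d)$.
\item[(iii)] There is a real-analytic map $\hat p_\cR:\Delta^\circ(\cE)\to(0,1]^{\cE}$ such that every model in (ii) has $\rs=\hat p_\cR(d)$ on $\cE$.
\item[(iv)] If $d,d'\in\Delta^\circ(\cE)$ are at least $\delta>0$ on $\cE$, then $\|p_\cR(d')-p_\cR(d)\|\le\delta^{-2}\|d'-d\|$ in the Euclidean norm.
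\end{enumerate}
\end{lemma}

\begin{proof}
The gradient of $\ell_d$ at $p$ is $d/p$, and $(d/p)\cdot p=1$. A feasible $p$ that is positive on $\cE$ is thus optimal if and only if
\begin{equation}\label{eq:foc}
(d/p)\cdot v_s\le1\qquad\text{for all }s\in\cR.
\end{equation}

\emph{For (i).} Write $p=p_\cR(d)=\sum_s\nu(s)v_s$ with $\nu\in\Delta(\cR)$. The left side of \eqref{eq:foc} has $\nu$-average one, so it equals one on $\supp\nu$. Since $p$ is positive on $\cE$, the set $\supp\nu$ is a cover of $\cE$. Hence $d/p\in\Gamma(\supp\nu)$.

\emph{For (ii).} The vector $\rs$ is feasible and $d/\rs=\gamma$, so \eqref{eq:foc} holds with equality.

\emph{For (iii).} Let $K$ be the set of nonnegative vectors in the affine hull of $\{v_s:s\in\cR\}$. The coordinates belonging to any one menu sum to one on $K$, so $K$ is a compact subset of $[0,1]^\cE$. Let $\hat p_\cR(d)$ be the unique maximizer of $\ell_d$ on $K$. It is positive on $\cE$, and so it is the unique point of the affine hull that is positive on $\cE$ and satisfies
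\[
(d/p)\cdot w=0\qquad\text{for all }w\in V_0=\operatorname{span}\{v_s-v_t:s,t\in\cR\}.
\]
The Hessian form $w\mapsto-\sum_{g\in\cE} d(g)w(g)^2/p(g)^2$ is negative definite on $V_0$. By the analytic implicit function theorem, $\hat p_\cR$ is analytic. In a model with support $\cR$, the vector $d/\rs=\gamma$ is orthogonal to $V_0$, so $\rs=\hat p_\cR(d)$.

\emph{For (iv).} Let $p,p'$ be the two maximizers. Optimality gives $(d/p)\cdot(p'-p)\le0$ and $(d'/p')\cdot(p-p')\le0$. Adding and rearranging,
\[
\sum_{g\in\cE}\frac{d(g)\,(p'(g)-p(g))^2}{p(g)p'(g)}\le\sum_{g\in\cE}\frac{(d'(g)-d(g))(p'(g)-p(g))}{p'(g)}.
\]
The left side is at least $\delta\|p'-p\|^2$. By (i), $p'\ge d'\ge\delta$ on $\cE$, so the right side is at most $\delta^{-1}\|d'-d\|\,\|p'-p\|$.
\end{proof}

By part (ii), an analyst who knew the support would need only one market. Without that knowledge, she faces the finite list
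\[
\cF(d)=\{\gamma_\cR(d):\cR\text{ is a cover of }\supp d\}.
\]
For a candidate $\gamma$, define the types it admits and the distributions it allows in market $m$ by
\begin{align*}
\cL(\gamma)&=\{s\in\cL:\cG(s)\subseteq\supp\gamma,\ \gamma\cdot v_s=1\},\\
\Theta_m(\gamma)&=\Big\{\nu\in\Delta(\cL(\gamma)):\gamma\sum_s\nu(s)v_s=d_m\Big\}.
\end{align*}

\begin{theorem}[Sharp identified set]\label{thm:set}
A tuple $(\gamma,\nu_1,\dots,\nu_M)$ is a model generating $(d_1,\dots,d_M)$ if and only if $\gamma\in\cF(\bar d)$ and $\nu_m\in\Theta_m(\gamma)$ for every $m$. The identified set of the rule is therefore the finite set
\[
\{\gamma\in\cF(\bar d):\Theta_m(\gamma)\ne\emptyset\text{ for every }m\},
\]
and each of its elements determines $\rs_m=d_m/\gamma$. When $M=1$, this set is all of $\cF(d_1)$.
\end{theorem}

\begin{proof}
Suppose the tuple is a model generating the data. Then $(\gamma,\sum_m\lambda_m\nu_m)$ is a one-market model with support $\cS$ that generates $\bar d$. Lemma~\ref{lem:factor}(ii) gives $\gamma=\gamma_\cS(\bar d)$, and \eqref{eq:rules} and \eqref{eq:factor} give $\nu_m\in\Theta_m(\gamma)$.

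Conversely, the stated conditions give \eqref{eq:factor} and $\gamma\cdot v_s=1$ on $\cS$. They also give $\cG(\cS)\subseteq\supp\gamma=\supp\bar d\subseteq\cG(\cS)$, so $\gamma\in\Gamma(\cS)$. The claim for $M=1$ is Lemma~\ref{lem:factor}(i).
\end{proof}

Theorem~\ref{thm:set} supplies a necessary and sufficient condition for point identification: exactly one candidate must pass the $M$ linear feasibility tests. Although \eqref{eq:linear} has a continuum of solutions when the rank condition fails, only finitely many of them come from a model.

\subsection{Two Markets Suffice}

When every alternative in $A$ is chosen from $A$ in Market~1, let
\[
\cF_A(d_1)=\big\{(1/\gamma'(A,a))_{a\in A}:\gamma'\in\cF(d_1)\big\}.
\]
It is enough to solve \eqref{eq:linear} within this finite set, and for that purpose one further equation is almost always sufficient.

\begin{theorem}[Point identification from two markets]\label{thm:two}
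Suppose Assumptions~\ref{ass:common} and~\ref{ass:outcome} hold and $M\ge2$. Fix $A\in\cD$. In each of the following cases, $\gamma(A,\cdot)$ and $\rs_m(\cdot\mid A)$, $m=1,\dots,M$, are point identified.
\begin{enumerate}
\item[(i)] Every $d_1(A,a)$ is positive, and \eqref{eq:linear} has only one solution in $\cF_A(d_1)$. Given any $\gamma$ and $\nu_1$ with the first property, the second holds whenever $\rs_2(\cdot\mid A)$ avoids finitely many hyperplanes of $\Delta(A)$. These depend only on $(\gamma,\nu_1)$ and pass through $\rs_1(\cdot\mid A)$.
\item[(ii)] No cell $(A,a)$ belongs to exactly one of $\cG(\cS_1),\dots,\cG(\cS_M)$, and $(\nu_1,\dots,\nu_M)$ lies outside a null subset of $\prod_m\Delta^\circ(\cS_m)$ that depends only on $\gamma$ and the supports.
\end{enumerate}
In particular, for every $\cD$, every support $\cS$ and every rule $\gamma\in\Gamma(\cS)$, almost every pair of markets $(\nu_1,\nu_2)\in\Delta^\circ(\cS)^2$ point identifies $\gamma$, $\rs_1$ and $\rs_2$ on all observed menus.
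\end{theorem}

\begin{proof}
By \eqref{eq:factor}, it suffices to identify $\gamma(A,\cdot)$. Note that any model generating the data yields a one-market model generating $d_m$, once its rule is set to zero outside $\supp d_m$.

\emph{For (i).} By Theorem~\ref{thm:set} applied to Market~1, the reciprocals on $A$ of any consistent rule lie in $\cF_A(d_1)$. They also solve \eqref{eq:linear}, so uniqueness gives identification.

Now let $x$ be the true vector, and take $x'\in\cF_A(d_1)$ with $x'\ne x$. Since $d_m(A,a)=\rs_m(a\mid A)/x_a$, the vector $x'$ satisfies row $m$ of \eqref{eq:linear} exactly when $\rs_m(\cdot\mid A)$ lies in
\[
H(x')=\Big\{q\in\Delta(A):\sum_{a\in A}q_a\,x'_a/x_a=1\Big\}.
\]
This set contains $\rs_1(\cdot\mid A)$, because $x'$ comes from a model for Market~1. It misses each vertex $a$ with $x'_a\neq x_a$, so it is a proper hyperplane section. If $\rs_2(\cdot\mid A)$ lies in none of these sets, the second row of \eqref{eq:linear} rejects every $x'\neq x$.

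\emph{For (ii).} Hold $\gamma$ and the supports fixed, so that $d_m$ is a linear function of $\nu_m$. For each market $m$, each cover $\cR$ of $\cG(\cS_m)$ and each $g\in\cG(\cS_m)$, define
\[
\phi_{m,\cR,g}(\nu_m)=\frac{d_m(g)}{\hat p_\cR(d_m)(g)},\qquad\nu_m\in\Delta^\circ(\cS_m).
\]
By Lemma~\ref{lem:factor}(iii), this function is analytic and satisfies
\begin{equation}\label{eq:onesided}
\phi_{m,\cR,g}(\nu_m)\ge d_m(g)=\gamma(g)\,\nu_m(\cT_g)\qquad\text{throughout }\Delta^\circ(\cS_m).
\end{equation}
Consider the finitely many differences $\phi_{m,\cR,g}(\nu_m)-\phi_{k,\cR',g}(\nu_k)$ with $m\neq k$. Let $N$ be the union of the zero sets of those differences that do not vanish identically. Then $N$ is null.

Take $(\nu_1,\dots,\nu_M)\notin N$, and let another model, with rule $\gamma'$ and supports $\cR_m$, generate the same data. Each $\cR_m$ is a cover of $\supp d_m=\cG(\cS_m)$. Let $g=(A,a)$ have $\bar d(g)>0$. By hypothesis, $g$ has positive mass in two markets $m\ne k$, and Lemma~\ref{lem:factor}(iii) gives
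\[
\phi_{m,\cR_m,g}(\nu_m)=\gamma'(g)=\phi_{k,\cR_k,g}(\nu_k).
\]
By the definition of $N$, these two functions agree identically. They depend on different variables, so both are constant and equal to $\gamma'(g)$. Now let the argument in \eqref{eq:onesided} approach a point mass on a type in $\cS_m\cap\cT_g$. This gives $\gamma'(g)\ge\gamma(g)$.

In both models the pooled counterfactual probabilities on $A$ sum to one:
\[
\sum_{a:\,\bar d(A,a)>0}\frac{\bar d(A,a)}{\gamma'(A,a)}=1=\sum_{a:\,\bar d(A,a)>0}\frac{\bar d(A,a)}{\gamma(A,a)}.
\]
Each term on the left is at most the matching term on the right, so they are all equal. On the remaining cells of $A$ both rules are zero. Hence $\gamma'(A,\cdot)=\gamma(A,\cdot)$.

The final claim follows by applying (ii) to each menu with $\cS_1=\cS_2=\cS$.
\end{proof}

The genericity requirement applies only to the true preference distributions. Competing models are unrestricted. The condition in (i) is a property of the data, and its uniqueness requirement is automatic when $\rank D_A=|A|$. Since the hyperplanes pass through $\rs_1(\cdot\mid A)$, identification depends on the direction in which the markets differ and not on the size of the difference.

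Selecting one element of a finite list might seem sensitive to sampling error. The first corollary shows that point identification is always Lipschitz stable.

\begin{corollary}[Stability]\label{cor:stable}
Suppose $\gamma$ is point identified at $d=(d_1,\dots,d_M)$. There is a constant $C$ such that every model whose data $d'$ have $\supp\bar d'=\supp\bar d$ satisfies
\[
\|\gamma'-\gamma\|+\sum_m\|\rho^{*\prime}_m-\rs_m\|\le C\,\|d'-d\|.
\]
\end{corollary}

\begin{proof}
Otherwise there are models with data $d^k$ for which the left side exceeds $k\|d^k-d\|$. The left side is bounded, so $d^k\to d$. Pass to a subsequence along which the models converge and share the same overall support $\cR$. The limit rule is at least $\bar d$, vanishes outside $\supp\bar d$, and satisfies the equations in \eqref{eq:rules} on $\cR$. The limit is thus a model generating $d$, and so $\gamma^k\to\gamma$.

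By the proof of Theorem~\ref{thm:set}, $\gamma^k=\gamma_\cR(\bar d^k)$. By Lemma~\ref{lem:factor}(iv), $\gamma_\cR$ is Lipschitz near $\bar d$. Hence $\gamma=\gamma_\cR(\bar d)$ and $\|\gamma^k-\gamma\|=O(\|d^k-d\|)$. The same bound follows for the counterfactuals $d_m^k/\gamma^k$, a contradiction.
\end{proof}

Under random sampling, fitting the model by minimum distance therefore inherits the root-sample-size rate of the cell frequencies. The constant depends on $d$, and I do not claim uniformity near the exceptional hyperplanes.

The second corollary concerns preferences themselves. Let $\overline{\cS}$ be the set of types $s$ such that $v_s$ lies in the span of $\{v_t:t\in\cS\}$.

\begin{corollary}[Preferences]\label{cor:pref}
Let $M=2$ and $\cS_1=\cS_2=\cS$. For almost every $\gamma\in\Gamma(\cS)$ and almost every $(\nu_1,\nu_2)$, the identified set of $\nu_m$ is
$\{\nu\in\Delta(\overline{\cS}):\sum_s\nu(s)v_s=\rs_m\}$.
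\end{corollary}

\begin{proof}
By Theorems~\ref{thm:set} and~\ref{thm:two}, the identified set is $\Theta_m(\gamma)$. It remains to show that $\cL(\gamma)=\overline{\cS}$ for almost every $\gamma$. Every $v_s$ has coordinate sum $|\cD|$. Thus for $s\in\overline{\cS}$, the vector $v_s$ is an affine combination of $\{v_t:t\in\cS\}$, and so $s\in\cL(\gamma)$. If $\cG(s)\not\subseteq\cG(\cS)$, then $s\notin\cL(\gamma)$ by definition. For any other $s\notin\overline{\cS}$, the function $\gamma\mapsto\gamma\cdot v_s$ is not constant on $\Gamma(\cS)$, so it equals one only on a null set.
\end{proof}

An experiment on the same menus would reveal $\rs_m$ but not $\overline{\cS}$. For example, let $X=\{a,b,c,e\}$, let all menus be observed, and let $\cS=\{abce,\,baec\}$, with orders listed from best to worst. As in Fishburn (1998), $v_{abce}+v_{baec}=v_{abec}+v_{bace}$, so $\rs_m$ does not determine $\nu_m$. However, a line contains at most two $0$--$1$ vectors, so $\overline{\cS}=\cS$. Two steered markets thus generically identify both preference distributions, which randomized menus cannot do.

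\subsection{Two Rules Applied to One Population}

Wang (2026) points out that an A/B test violates Assumption~\ref{ass:common}. Such a test provides a different restriction, because both arms are drawn from one population. Accordingly, let an \emph{A/B model} consist of a distribution $\nu$ with support $\cS$ and two rules $\gamma_1,\gamma_2\in\Gamma(\cS)$. It generates $d_m=\gamma_m\rs$ for $m=1,2$. Neither rule is known, and neither need be exogenous.

\begin{theorem}[Point identification from two rules]\label{thm:ab}
For every $\nu$ and $\gamma_1$, and every $\gamma_2$ outside finitely many proper hyperplane sections of $\Gamma(\cS)$, the triple $(\rs,\gamma_1,\gamma_2)$ is point identified among A/B models.
\end{theorem}

\begin{proof}
The support of a competing model is a cover $\cR$ of $\cG(\cS)$. By Lemma~\ref{lem:factor}(ii), its counterfactual vector is $p=p_\cR(d_1)$, which does not depend on $\gamma_2$, and its rules are $d_m/p$. If $p=\rs$, these are the true rules.

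For each cover with $p\ne\rs$, choose $g\in\cG(\cS)$ with $p(g)\neq\rs(g)$, and choose $s\in\cR\cap\cT_g$. A competitor with this support must satisfy $(d_2/p)\cdot v_s=1$, that is,
\[
\sum_{h\in\cG(s)}\gamma_2(h)\,\frac{\rs(h)}{p(h)}=1.
\]
Along exogenous rules $\gamma_2$ that concentrate on the menu of $g$, the left side tends to $\rs(g)/p(g)\neq1$. The equation therefore fails somewhere on $\Gamma(\cS)$ and defines a proper, possibly empty, hyperplane section. There are finitely many covers.
\end{proof}

\section{The Limits of Point Identification}\label{sec:limits}

One might hope to strengthen Theorem~\ref{thm:two} by using one market, by removing the exceptional set, or by dropping an assumption. This section rules out each possibility.

\subsection{One Market Is Not Enough}

\begin{theorem}[Non-identification from one market]\label{thm:one}
Let $M=1$, and suppose at least two menus in $\cD$ have two or more elements. Every $d\in\Delta^\circ(\cG)$ is generated by a model. For almost every such $d$, there is no cell $(A,a)$ with $|A|\ge2$ at which $\rs(a\mid A)$ or $\gamma(A,a)$ is point identified. For every cover $\cS$ of $\cG$, the same holds for the data generated by almost every $(\gamma,\nu)\in\Gamma(\cS)\times\Delta^\circ(\cS)$.
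\end{theorem}

\begin{proof}
Existence follows from Lemma~\ref{lem:factor}(i) with $\cR=\cL$. Below, all covers are covers of $\cG$, and \emph{minimal} refers to inclusion.

\emph{Step 1: constructing covers.} Let $g$ and $h$ be cells whose menus have at least two elements.
\begin{enumerate}
\item[(a)] If $g$ and $h$ record different choices, some minimal cover is disjoint from $\cT_g\cap\cT_h$.
\item[(b)] If the choice in $h$ equals the choice in $g$ or lies outside the menu of $g$, some minimal cover $\cR$ has $\cR\cap\cT_h\subseteq\cT_g$.
\end{enumerate}
For (a), Lemma~\ref{lem:cones}(i) shows that no top cone is contained in $\cT_g\cap\cT_h$. The complement of this set is therefore a cover, and it contains a minimal one. For (b), a top cone contained in $\cT_h$ records the same choice as $h$, so it meets $\cT_g$ by Lemma~\ref{lem:cones}(ii). The complement of $\cT_h\setminus\cT_g$ is therefore a cover as well.

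\emph{Step 2: two minimal covers that disagree.} Fix $g=(A,a)$ with $|A|\ge2$, and another menu $B\in\cD$ with $|B|\ge2$. I find minimal covers $\cR,\cR'$ and $d\in\Delta^\circ(\cG)$ with $p_\cR(d)(g)\ne p_{\cR'}(d)(g)$. Recall that $p_\cR(d)\ge d$.

Suppose first that some $b\in B$ lies outside $A$, and put $h=(B,b)$. Take $\cR$ from (b), $\cR'$ from (a), and $d$ with $d(h)>1/2$. Then
\[
p_\cR(d)(g)\ge d(h)>1-d(h)\ge p_{\cR'}(d)(g).
\]

Suppose instead that $B\subsetneq A$. Choose $b\in B$ and $c\in A\setminus B$ with $a\in\{b,c\}$. Put $h=(B,b)$, $g_b=(A,b)$ and $g_c=(A,c)$. By (b), there are minimal covers with $\cR\cap\cT_{g_c}\subseteq\cT_h$ and $\cR'\cap\cT_h\subseteq\cT_{g_b}$. Let $d$ put mass $(1-\varepsilon)/2$ on each of $g_c$ and $h$, and spread the remaining $\varepsilon$ uniformly over $\cG$. Then
\[
p_{\cR'}(d)(g_b)\ge(1-\varepsilon)/2,\qquad\text{and so}\qquad p_{\cR'}(d)(g_c)\le(1+\varepsilon)/2.
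\]
The cover $\cR$ contains a type $s\in\cT_{g_c}\cap\cT_h$. Comparison with $(1-\varepsilon)v_s+\varepsilon|\cR|^{-1}\sum_{t\in\cR}v_t$ gives
\[
\ell_d(p_\cR(d))\ge(1-\varepsilon)\log(1-\varepsilon)+\varepsilon\log(\varepsilon/|\cR|).
\]
The right side tends to zero with $\varepsilon$, and every term of $\ell_d$ is nonpositive. Hence $p_\cR(d)(g_c)\to1$ and $p_\cR(d)(g_b)\to0$. For small $\varepsilon$ the covers disagree at both $g_b$ and $g_c$, one of which is $g$.

\emph{Step 3: almost every dataset.} If $\cR$ is minimal, the model in Lemma~\ref{lem:factor}(i) has support exactly $\cR$. Thus $p_\cR=\hat p_\cR$ is analytic on $\Delta^\circ(\cG)$, and the disagreement in Step~2 holds almost everywhere. Both values of $\rs(g)$ belong to the identified set, and they imply different values of $\gamma(g)=d(g)/\rs(g)$. Taking a union over cells leaves a null set of exceptions.

\emph{Step 4: almost every model.} Let $V$ be the span of $\{v_s:s\in\cS\}$ and $V_0$ the span of their differences, so that $\dim V_0=\dim V-1$. The derivative of $(\gamma,\nu)\mapsto d$ has image
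\[
\{u\rs+\gamma w:u\in V^\perp,\ w\in V_0\}.
\]
If $u\rs+\gamma w=0$, then $0=u\cdot w=-\sum_g\gamma(g)w(g)^2/\rs(g)$, so $w=0$ and $u=0$. The image therefore has dimension $|\cG|-1$. The map is a submersion into $\Delta^\circ(\cG)$, so the preimage of a null set is null.
\end{proof}

Theorems~\ref{thm:two} and~\ref{thm:one} settle the number of markets. Whenever at least two nontrivial menus are observed and the support occupies every cell, generic identification requires exactly two. Theorem~\ref{thm:one} also shows that Assumption~\ref{ass:common} cannot simply be deleted. If each market has its own outcome-based rule and its own population, the theorem applies to each market separately.

\subsection{The Exceptional Cases Cannot Be Removed}

In this subsection, $n\ge3$ and $\cD=\{B,X\}$ with $B=\{a,b\}$. For $J\subseteq X\setminus B$, let $e_m(J)=\sum_{x\in J\cup\{b\}}d_m(X,x)$ and
\begin{equation}\label{eq:nested}
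\alpha_m(J)=\frac{\mu_m(X)-e_m(J)}{\mu_m(X)-e_m(J)+d_m(B,a)},\qquad
\beta_m(J)=\frac{e_m(J)}{e_m(J)+d_m(B,b)}.
\end{equation}

\begin{lemma}[Two nested menus]\label{lem:nested}
Suppose every cell has positive mass in every market. If $(\alpha_m(J),\beta_m(J))=(\alpha,\beta)$ for all $m$, the data are generated by a model with $\gamma(B,a)=1-\alpha$, $\gamma(B,b)=1-\beta$, and $\gamma(X,\cdot)$ equal to $\beta$ on $J\cup\{b\}$ and to $\alpha$ elsewhere. Every non-exogenous rule in the identified set arises in this way.
\end{lemma}

\begin{proof}
For each $x\in X$, take one type that ranks $x$ first and prefers $b$ to $a$ exactly when $x\in J\cup\{b\}$. Give it mass $d_m(X,x)/\gamma(X,x)$. By \eqref{eq:nested}, the types preferring $b$ have total mass $e_m(J)+d_m(B,b)$, of which $d_m(B,b)$ sees $B$. The same calculation applies to $a$. This proves the first claim.

Conversely, in any model put $\alpha=1-\gamma(B,a)$ and $\beta=1-\gamma(B,b)$. A supported type sees $X$ with probability $\alpha$ or $\beta$, according to its choice from $B$. If $\alpha=\beta$, the rule is exogenous. Otherwise, Assumption~\ref{ass:outcome} forces supported types with the same favorite in $X$ to agree on $B$. Let $J$ collect the favorites outside $B$ of the types preferring $b$. These types, together with those ranking $b$ first, have mass $e_m(J)+d_m(B,b)$, of which $e_m(J)$ sees $X$. Hence $\beta=\beta_m(J)$, and likewise $\alpha=\alpha_m(J)$.
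\end{proof}

\begin{theorem}[Exceptional data]\label{thm:exceptions}
Let $\cD=\{B,X\}$ as above.
\begin{enumerate}
\item[(i)] For every $n\ge3$ and $M\ge n-1$, some model generates strictly positive data with $\rank D_X=n-1$ for which no $\rs_m(b\mid X)$ is point identified.
\item[(ii)] Given two-market data with rational entries that are generated by a model, deciding whether $\gamma$ is point identified is coNP-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $x\in X$, let $s_x$ rank $x$ first and, if $x\ne b$, prefer $a$ to $b$. Every market has support $\{s_x:x\in X\}$, with $\nu_m(s_b)=1/2$. Type $s_b$ sees $X$ with probability $\beta$, and all other types see it with probability $1-\beta$. This defines a model with $\mu_m(X)=1/2$.

\emph{For (i).} Let $\beta=1/3$, and require $\nu_m(s_a)<1/4$. The permitted $\nu_m$ form an open subset of an $(n-2)$-dimensional affine space that misses the origin. They can therefore be chosen so that $\rank D_X=n-1$. The data satisfy
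\[
\rho_m(b\mid X)=1/3,\qquad\rho_m(a\mid X)<1/3,\qquad\rho_m(b\mid B)=2/3.
\]
Now consider a population whose favorites in $X$ are distributed as $\rho_m(\cdot\mid X)$. The DMs with a favorite outside $B$ have mass greater than $1/3$. Let a mass of exactly $1/3$ of them prefer $b$ to $a$. Assigning menus by a fair coin then reproduces the data. This model has $\rs_m(b\mid X)=1/3$, whereas the true value is $1/2$.

\emph{For (ii).} It is NP-complete to decide whether integers $w_1,\dots,w_k$ have a nonempty subcollection with sum zero. This is the subset-sum problem (Karp, 1972), with the negative of the target appended to a list of positive integers. Given an instance, let $X=\{a,b,z_1,\dots,z_k\}$, $W=1+\max_j|w_j|$ and $\beta=2/3$. Set
\[
\nu_1(s_{z_j})=\frac1{4k},\qquad\nu_2(s_{z_j})=\frac{1+w_j/W}{4k},
\]
and give the remaining mass, which is positive, to $s_a$. Since $\rho_m(b\mid X)=2/3>1/3=\rho_m(b\mid B)$, no exogenous rule fits the data.

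The quantities $d_m(B,a)$, $d_m(B,b)$, $d_m(X,b)$ and $\mu_m(X)$ do not depend on $m$. The ratios \eqref{eq:nested} thus agree across markets exactly when $e_1(J)=e_2(J)$, that is, when $\sum_{z_j\in J}w_j=0$. The empty set gives the true rule, and a nonempty $J$ gives $\gamma(X,b)>2/3$. By Lemma~\ref{lem:nested}, the rule is point identified if and only if the instance has no solution.
\end{proof}

By part (i), no lower threshold on $\rank D_A$ guarantees identification for all data. By part (ii), no polynomial-time test can replace the exact condition of Theorem~\ref{thm:set}, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Sharp Bounds without Outcome-Based Steering}

I now drop Assumption~\ref{ass:outcome}, so identified sets range over all common rules $\pi$. Fix a nonempty menu $B\subseteq X$, which need not be observed. By Lemma~\ref{lem:cones}(ii), the possible choices from $B$ of a DM observed in cell $(A,a)$ are
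\[
\Phi(A,a)=\begin{cases}\{a\}\cup(B\setminus A)&\text{if }a\in B,\\ B&\text{if }a\notin B.\end{cases}
\]
For $d\in\Delta(\cG)$, define the polytope
\begin{equation}\label{eq:polytope}
\cP_B(d)=\Big\{q\in\Delta(B):\ q(C)\ge\sum_{g:\,\Phi(g)\subseteq C}d(g)\ \text{ for all nonempty }C\subsetneq B\Big\}.
\end{equation}
The inequalities for $C=\{b\}$ and $C=B\setminus\{b\}$ are the closed-form bounds in Theorem~3 of Wang (2026). As in that paper, the relevant tool is a transportation theorem.

\begin{lemma}[Gale, 1957; Artstein, 1983]\label{lem:gale}
A distribution $q$ belongs to $\cP_B(d)$ if and only if some $f\in\Delta(B\times\cG)$ has marginals $q$ and $d$ and satisfies $f(b,g)=0$ whenever $b\notin\Phi(g)$.
\end{lemma}

The difficulty is to implement a different transport plan in each market with a single rule. The next lemma does so by reserving a separate type for each pair $(b,g)$.

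\begin{lemma}[Distinct representatives]\label{lem:match}
If $n\ge6$, there are pairwise distinct types $\sigma(b,g)\in\cT(b,B)\cap\cT_g$, one for each $g\in\cG$ and $b\in\Phi(g)$.
\end{lemma}

\begin{proof}
The cones $\cT(b,B)$ are disjoint, so fix $b$. A cell $(A,a)$ with $b\in\Phi(A,a)$ is of one of three kinds.
\begin{enumerate}
\item[(1)] $a\ne b$ and $b\notin A$. Every order starting with $b,a$ is suitable.
\item[(2)] $a\neq b$, $b\in A$ and $a\notin B$. Every order starting with $a,b$ is suitable.
\item[(3)] $a=b$. Every order starting with $b$ is suitable.
\end{enumerate}
For each $a$, there are at most $2^{n-2}$ cells of each of the first two kinds, and $(n-2)!$ orders with the required beginning. For $n\ge6$ we have $(n-2)!\ge\frac32\,2^{n-2}$, so these cells can receive distinct orders. At least $(n-1)2^{n-3}\ge2^{n-1}$ orders starting with $b$ remain. They suffice for the at most $2^{n-1}$ cells of the third kind.
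\end{proof}

\begin{theorem}[Common steering alone]\label{thm:common}
Let $n\ge6$, and let $d_1,\dots,d_M\in\Delta(\cG)$ be arbitrary.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass:common} alone, the identified set of $(\rs_m(\cdot\mid B))_{m=1}^M$ is $\prod_m\cP_B(d_m)$. It is the same when Assumption~\ref{ass:common} is dropped too.
\item[(ii)] Suppose $B\in\cD$ and $\bar d(B,b)>0$ for all $b\in B$. Under Assumption~\ref{ass:common}, with Assumption~\ref{ass:outcome} imposed only on $B$, the identified set of $(1/\gamma(B,b))_{b\in B}$ is
\[
\big\{x\in\mathbb{R}^B:\ (x_b\,d_m(B,b))_{b\in B}\in\cP_B(d_m)\text{ for every }m\big\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Under any assignment rule, the joint distribution of a DM's favorite in $B$ and her observed cell is a plan as in Lemma~\ref{lem:gale}. Hence $\rs_m(\cdot\mid B)\in\cP_B(d_m)$, which proves necessity in both parts. For sufficiency, take $q_m\in\cP_B(d_m)$ and corresponding plans $f_m$.

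\emph{For (i).} Assign type $\sigma(b,g)$ to the menu of $g$ with probability one, and assign all other types arbitrarily. By Lemma~\ref{lem:match} this rule is well defined, and it does not depend on $m$. Set $\nu_m(\sigma(b,g))=f_m(b,g)$. The resulting data are $d_m$, and the counterfactual on $B$ is $q_m$.

\emph{For (ii).} Here $q_m(b)=x_bd_m(B,b)$. Let $\cG'$ be the set of cells whose menu is not $B$. Since $\Phi(B,b)=\{b\}$,
\begin{equation}\label{eq:rest}
\sum_{g\in\cG'}f_m(b,g)=(x_b-1)\,d_m(B,b).
\end{equation}
In particular $x_b\ge1$. If $x_b=1$, give mass $d_m(B,b)$ to $\sigma(b,(B,b))$, and always show it $B$. If $x_b>1$, then for each $g\in\cG'$ with $b\in\Phi(g)$, give $\sigma(b,g)$ the mass $f_m(b,g)\,x_b/(x_b-1)$. Show this type $B$ with probability $1/x_b$, and the menu of $g$ otherwise. It contributes $f_m(b,g)$ to cell $g$. By \eqref{eq:rest}, these types together have mass $q_m(b)$ and contribute $d_m(B,b)$ to cell $(B,b)$. The data are thus reproduced by a common rule under which every supported type in $\cT(b,B)$ sees $B$ with probability $1/x_b$.
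\end{proof}

The threshold of six cannot be lowered to five in part (i). Take $n=5$ and $B=X$, let $\cD$ contain all menus with at least two elements, and let there be one market concentrated on each cell. Under a common rule these markets have disjoint supports. For a fixed $b$, there are $15+4\cdot7=43$ markets whose polytope allows $\rs_m(b\mid X)=1$. Only $24$ types rank $b$ first, so these values cannot all be attained together.

Part (ii) shows where the gain over the rank condition comes from. Suppose the true counterfactuals satisfy the inequalities in \eqref{eq:polytope} strictly. If $D_Bz=0$, then $x+\varepsilon z$ remains in the identified set for small $\varepsilon$. For such data, the rank condition is necessary as well as sufficient when steering is known to be outcome-based on $B$ alone. Assumption~\ref{ass:outcome} restricts every menu, and this is what reduces the requirement from $|B|$ markets to two.

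\section{Concluding Remarks}

Under common, outcome-based steering, the number of markets needed for generic identification does not grow with the menus. One market reduces the problem to a finite list, and a second market, or a second rule, selects the true element. The results of Section~\ref{sec:limits} show that neither the number of markets nor the generic character of this statement can be improved.

Two limitations remain. The argument relies on outcome-based steering for every menu that a DM might receive, and an analyst who trusts it for only one menu should use Theorem~\ref{thm:common}(ii) instead. Also, the list of candidates can be very long. Theorem~\ref{thm:exceptions} shows that checking identification is hard in general, and I leave open which restrictions on preferences make it tractable.

\appendix
\section{Worked Identification in Example~\ref{ex:main}}\label{app:worked}

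Let $B=\{a,b\}$ and $X=\{a,b,c\}$. In each of the two markets, $a$ is chosen more often from $X$ than from $B$: $27/58>6/42$ and $18/34>3/66$. Exogenous assignment is therefore excluded. By Lemma~\ref{lem:nested}, each market taken alone allows exactly two rules, listed in Table~\ref{tab:candidates}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
Market & $J$ & $\alpha_m(J)$ & $\beta_m(J)$ & Implied $\rs_m(c\mid X)$\\
\midrule
2 & $\emptyset$ & $9/10$ & $1/10$ & $0.3$\\
2 & $\{c\}$ & $9/11$ & $31/67$ & $\approx0.584$\\
3 & $\emptyset$ & $9/10$ & $1/10$ & $0.1$\\
3 & $\{c\}$ & $6/7$ & $16/79$ & $\approx0.444$\\
\bottomrule
\end{tabular}
\caption{The rules allowed by each market separately.}
\label{tab:candidates}
\end{table}

Only $J=\emptyset$ gives a common rule. Listing the alternatives in the order $a,b,c$, the two markets identify
\[
\gamma(X,\cdot)=\big(\tfrac9{10},\tfrac1{10},\tfrac9{10}\big),\qquad
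\rs_2(\cdot\mid X)=\big(\tfrac3{10},\tfrac25,\tfrac3{10}\big),\qquad
\rs_3(\cdot\mid X)=\big(\tfrac15,\tfrac7{10},\tfrac1{10}\big).
\]
These are the primitives from which Wang (2026) generated the data. For $\rs_2(c\mid X)$, the unrestricted bounds give the interval $[0.27,\,0.69]$, outcome-based steering leaves two points, and the second market leaves one.

The final footnote of Wang (2026) states that two markets do not identify the ternary menu in this example, because \eqref{eq:linear} has a line of solutions. The calculation above corrects that statement: only one point on the line is compatible with the maintained assumptions.

\end{document}
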